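\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lx}{\underline{x}}
\newcommand{\ux}{\overline{x}}
\newcommand{\eps}{\varepsilon}

\title{The asymptotic value of the Erd\H{o}s--Rogers exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $R(r,t)$ is the number of vertices needed to force a graph to contain $K_r$ or its complement to contain $K_t$. It is natural to ask how far this number falls when the cliques are allowed to miss some edges. The first case is $J_n=K_n-e$, for which exact values are still being found. Most recently, Wesley showed that $R(J_4,K_7)=28$ \cite{Wesley}. This equals $R(J_4,J_7)$, so here removing an edge from the larger clique has no effect.

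For large $t$, a few missing edges in $K_t$ cannot change the order of growth. That order is now known: Brada\v{c} proved that $R(r,t)=t^{r-1+o(1)}$ for every fixed $r$ \cite{Bradac}, after Mattheus and Verstra\"ete had settled $r=4$ \cite{MattheusVerstraete}. We will study what happens to this exponent when the missing edges may form \emph{any} graph that avoids a fixed subgraph.

Let $F$ be a graph with at least one edge. Define $R_F(r,t)$ to be the least $n$ such that every $n$-vertex graph contains $K_r$ or has $t$ vertices that span no copy of $F$. Thus $R_{K_2}(r,t)=R(r,t)$. Put
$$\lx_F(r)=\liminf_{t\to\infty}\frac{\log R_F(r,t)}{\log t},\qquad \ux_F(r)=\limsup_{t\to\infty}\frac{\log R_F(r,t)}{\log t}.$$
The inverse of $R_F(r,\cdot)$ is the \emph{Erd\H{o}s--Rogers function} $f_{F,K_r}(n)$, the largest order of an $F$-free induced subgraph that can be guaranteed in a $K_r$-free graph on $n$ vertices. It lies between $n^{1/\ux_F(r)-o(1)}$ and $n^{1/\lx_F(r)+o(1)}$.

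The case $F=K_s$ goes back to Erd\H{o}s and Rogers in 1962 \cite{ErdosRogers}. Both exponents equal 2 when $r=s+1$ \cite{DudekRetterRodl}, and there are special constructions for $s+2\le r\le 2s-1$ \cite{GowersJanzer,JanzerSudakov}. For $s\ge3$ and large $r$, the best bounds we are aware of are
$$\frac{r+1}{s}\le \lx_{K_s}(r)\le\ux_{K_s}(r)\le \frac{2r}{s}+O_s(1),$$
due to Krivelevich in 1995 \cite{Krivelevich} and Sudakov in 2005 \cite{Sudakov}, respectively. They differ by a factor of 2. The study of general $F$ was begun by Balogh, Chen and Luo \cite{BaloghChenLuo} and by Mubayi and Verstra\"ete \cite{MubayiVerstraeteER}. Gishboliner, Janzer and Sudakov \cite{GJS} found that if $F$ is bipartite and its minimum degree is large enough in terms of $r$, then the exponents have order only $\log r$.

This paper determines the exponents asymptotically in $r$, for every $F$. The answer depends only on the \emph{fractional arboricity}
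$$\gamma(F)=\max\Bigl\{\frac{e(F')}{v(F')-1}: F'\subseteq F,\ v(F')\ge2\Bigr\}.$$

\begin{theorem}\label{ThmMain}
For every $\eps>0$ there is a constant $C$ such that, for every graph $F$ with at least one edge and every $r\ge2$,
$$(1-\eps)\frac{r}{\gamma(F)}-C\le\lx_F(r)\le\ux_F(r)\le(1+\eps)\frac{r}{\gamma(F)}+C\log r.$$
\end{theorem}

So allowing an $F$-free set of missing edges divides the Ramsey exponent by $\gamma(F)$, asymptotically. For example, the exponents for $F=C_4$, $K_3$ and $J_4$ are asymptotic to $3r/4$, $2r/3$ and $3r/5$. Since $K_{r-1}\subseteq J_r\subseteq K_r$, the same is true if $J_r$ is forbidden in place of $K_r$.

For cliques the proof gives a bounded error. This closes the factor of 2 above, and it improves Krivelevich's bound whenever $r>3s+1$.

\begin{theorem}\label{ThmCliques}
For all $2\le s<r$ we have $\dfrac{2r}{s}-3\le\lx_{K_s}(r)\le\ux_{K_s}(r)\le\dfrac{2r}{s}+1$.
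\end{theorem}

The constant $C$ in Theorem \ref{ThmMain} does not depend on $F$, and by \cite{GJS} the term $\log r$ is necessary in such a uniform statement. Combining the two results gives the order of the exponents for all bipartite graphs and all $r\ge4$ at once.

\begin{theorem}\label{ThmBipartite}
There are absolute constants $c,C>0$ such that, for every bipartite graph $F$ with at least one edge and every $r\ge4$,
$$c\Bigl(\frac{r}{\gamma(F)}+\log r\Bigr)\le\lx_F(r)\le\ux_F(r)\le C\Bigl(\frac{r}{\gamma(F)}+\log r\Bigr).$$
\end{theorem}

The lower bound in Theorem \ref{ThmMain} comes from a random induced subgraph of one of Brada\v{c}'s graphs \cite{Bradac}. Sampling from an algebraic graph with few independent sets is an idea of Mubayi and Verstra\"ete \cite{MubayiVerstraete}, building on Alon and R\"odl \cite{AlonRodl}. Janzer and Sudakov \cite{JanzerSudakov} applied it to the Erd\H{o}s--Rogers problem together with hypergraph containers. Our task is to find well-distributed copies of $F$ in very small subsets of Brada\v{c}'s graph.

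For the upper bound, we find a dense pair of large sets and then a clique in one set with many common neighbors in the other. This outline is in the spirit of \cite{GJS} and of the book method of Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}. To get the sharp constant, both steps must lose almost nothing, and this is achieved in Lemmas \ref{LemBook} and \ref{LemPair}.

Section \ref{SectionTools} describes the graph and the container theorem. Section \ref{SectionNotation} sets up notation and proves the lemma on common neighbors. The three theorems are proved in Section \ref{SectionMainProof}.

\section{Anti-flags and containers}\label{SectionTools}

Let $d\ge2$ and let $q$ be a prime power. An \emph{anti-flag} of the projective space $PG(d,q)$ is a pair $(a,b)$, where $a$ is a hyperplane and $b$ is a point not on $a$. Fix any linear order $<$ on the anti-flags. Let $\Gamma=\Gamma(d,q)$ be the graph on the anti-flags in which $(a,b)<(a',b')$ are adjacent if and only if $b'\in a$. It has at least $q^{2d}$ vertices. This construction and the next observation are from \cite{Bradac}, where the order is chosen at random.

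\begin{proposition}\label{PropCliqueFree}
The graph $\Gamma(d,q)$ contains no $K_{d+2}$.
\end{proposition}
\begin{proof}
Let $(a_1,b_1)<\dots<(a_k,b_k)$ be a clique. The hyperplane $a_i$ contains $b_{i+1},\dots,b_k$ but not $b_i$. Hence the points $b_1,\dots,b_k$ are independent, and $k\le d+1$.
\end{proof}

Let $\mathbf N$ be the hyperplane--point incidence matrix. Every row and column of $\mathbf N$ has density
$$p=\frac{q^d-1}{q^{d+1}-1},\qquad\text{where}\quad \frac1{2q}\le p\le\frac1q.$$
Two distinct hyperplanes share $(q^{d-1}-1)/(q-1)$ points, so $\mathbf N\mathbf N^T$ is $q^{d-1}I$ plus a constant matrix. Therefore all nonnegative vectors $\mathbf f,\mathbf g$ satisfy
\begin{equation}\label{EqMixing}
\bigl|\mathbf f^T\mathbf N\mathbf g-p\|\mathbf f\|_1\|\mathbf g\|_1\bigr|\le q^{(d-1)/2}\|\mathbf f\|_2\|\mathbf g\|_2.
\end{equation}

We also need the basic container theorem of Balogh, Morris and Samotij \cite[Proposition 3.1]{BMS}; see also Saxton and Thomason \cite{SaxtonThomason}. For a hypergraph $\mathcal H$, let $\Delta_\ell(\mathcal H)$ be the largest number of edges containing a given set of $\ell$ vertices.

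\begin{theorem}\label{ThmContainers}
For every integer $v\ge2$ and every $c>0$ there is a $\delta>0$ with the following property. Let $\mathcal H$ be a nonempty $v$-uniform hypergraph on a set $W$, and let $v/|W|\le\tau<1$. Suppose that
$$\Delta_\ell(\mathcal H)\le c\,\tau^{\ell-1}\frac{e(\mathcal H)}{|W|}\qquad\text{for }1\le\ell\le v.$$
Then there is a map $\phi$ such that every independent set $I$ of $\mathcal H$ has a subset $S$ with
$$|S|\le v\tau|W|,\qquad I\subseteq S\cup\phi(S)\subseteq W,\qquad |\phi(S)|\le(1-\delta)|W|.$$
\end{theorem}

\section{Notation and basic results}\label{SectionNotation}

Throughout, $F$ has at least one edge, and we write $\gamma=\gamma(F)\ge1$. Copies of $F$ need not be induced. A vertex set is \emph{$F$-free} if it spans no copy of $F$. We call $G$ an \emph{$(F,t)$ graph} if it has no $F$-free set of size $t$. For a set $A$ of vertices in an $n$-vertex graph, let $\mu(A)=|A|/n$.

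The following facts are immediate from the definitions and the Erd\H{o}s--Szekeres bound $R(r,t)\le t^{r-1}$.

\begin{proposition}\label{PropBasic}
\begin{enumerate}[(i)]
\item In an $(F,t)$ graph, every set of $R_F(j,t)$ vertices contains a $K_j$.
\item The exponent $\ux_F(r)$ is nondecreasing in $r$, and $\ux_F(1)=0$.
\item For $r\ge2$ we have $1\le\lx_F(r)\le\ux_F(r)\le r-1$.
\end{enumerate}
\end{proposition}

We will find $F$-free sets by the usual deletion argument.

\begin{proposition}\label{PropDeletion}
Let $G$ be an $(F,t)$ graph on $n\ge2t$ vertices. Let $\mathcal P$ be a list of nonempty vertex sets such that every copy of $F$ contains a member of $\mathcal P$. Then $\sum_{P\in\mathcal P}(2t/n)^{|P|}>t$.
\end{proposition}
\begin{proof}
A random set of $2t$ vertices contains $P$ with probability at most $(2t/n)^{|P|}$. If the sum were at most $t$, some set of $2t$ vertices would contain at most $t$ members of $\mathcal P$. Removing a vertex from each would leave an $F$-free set of size at least $t$.
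\end{proof}

For $0<\theta\le1$, a \emph{$\theta$-pair} is a pair $(A,B)$ of nonempty vertex sets, not necessarily disjoint, such that every vertex of $A$ has at least $\theta|B|$ neighbors in $B$. By convexity, $j$ random vertices of $A$ have at least $\theta^j|B|$ common neighbors on average. The next lemma shows that we can do nearly as well while insisting that the $j$ vertices form a clique. The idea is to pass to a subset of $A$ in which cliques are as rare as possible, so that they cannot be much rarer inside a neighborhood.

\begin{lemma}\label{LemBook}
Let $G$ be a graph in which every set of $R$ vertices contains a $K_j$. Let $\eta>0$ and $m=(1+\eta)j$. If $(A,B)$ is a $\theta$-pair with $\theta|A|\ge2R^{1+1/\eta}$, then some $K_j$ has at least $(\theta/2)^m|B|$ common neighbors.
\end{lemma}
\begin{proof}
Let $k(U)$ be the number of copies of $K_j$ in $U$. If $|U|\ge R$, then averaging over the $R$-subsets of $U$ gives
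$$k(U)\ge\binom{|U|}{j}\Big/\binom Rj\ge(|U|/R)^j.$$
Among all $U\subseteq A$ with $|U|\ge R$, choose one that minimizes $k(U)/|U|^m$. Comparing $U$ with $A$, we get
$$R^{-j}|U|^{-\eta j}\le\frac{k(U)}{|U|^m}\le\frac{k(A)}{|A|^m}\le|A|^{-\eta j}.$$
Hence $|U|\ge|A|R^{-1/\eta}\ge2R/\theta$.

For $y\in B$, put $z_y=|N(y)\cap U|/|U|$. Since $(U,B)$ is a $\theta$-pair, we have $\sum_{y\in B}z_y\ge\theta|B|$. So the set $B'=\{y\in B:z_y\ge\theta/2\}$ satisfies $\sum_{y\in B'}z_y\ge\theta|B|/2$. If $y\in B'$, then $|N(y)\cap U|\ge R$, and the choice of $U$ gives
$$k(N(y)\cap U)\ge z_y^m\,k(U)\ge(\theta/2)^{m-1}z_y\,k(U).$$
Summing over $B'$, there are at least $(\theta/2)^m|B|\,k(U)$ pairs consisting of a $K_j$ in $U$ and one of its common neighbors. The lemma follows by averaging.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SectionMainProof}

The upper bound is proved in the first two subsections and the lower bound in the next two. The last subsection deduces Theorems \ref{ThmCliques} and \ref{ThmBipartite}.

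\subsection{Finding a dense pair}

We first show that an $(F,t)$ graph contains a large pair of density about $t^{-1/\gamma}$, or a suitable trade-off between size and density. The exponent 2 below does not depend on $F$, which is what makes Theorem \ref{ThmMain} uniform.

\begin{lemma}\label{LemPair}
For every real $m\ge1$ there is a $c=c(F,m)>0$ such that every $(F,t)$ graph on $n\ge2t$ vertices has, for some $\theta$, a $\theta$-pair $(A,B)$ with
$$\mu(A)\mu(B)\theta^m\ge c\,(\log n)^{-v(F)-m}\,t^{-2-m/\gamma}.$$
\end{lemma}
\begin{proof}
An $(F,t)$ graph is also an $(F',t)$ graph for every $F'\subseteq F$. So we may assume that $F$ has $v$ vertices and $e=\gamma(v-1)$ edges. Label its vertices $1,\dots,v$ so that the degrees satisfy $d_1\ge\dots\ge d_v$. Let $\kappa$ be the maximum of $\mu(A)\mu(B)\theta^m$ over all $\theta$ and all $\theta$-pairs.

Consider a labeled copy $(y_1,\dots,y_v)$ of $F$. For $0\le i<k\le v$, let $B_{i,k}$ be the common neighborhood of those $y_h$ with $h\le i$ and $hk\in E(F)$. If there are no such $h$, this is the whole vertex set. The set $B_{i,k}$ depends only on $y_1,\dots,y_i$, and it contains $y_k$. For each edge $ik$ of $F$ with $i<k$, let $\theta_{ik}$ be the power of 2 with
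$$\theta_{ik}\le\frac{|B_{i,k}|}{|B_{i-1,k}|}<2\theta_{ik}.$$
We call $(\theta_{ik})$ the \emph{type} of the copy. There are at most $T=(2+\log_2n)^e$ types.

For a given type, let $P_i$ be the set of initial segments $(y_1,\dots,y_i)$ of copies of that type. We claim that some type has
\begin{equation}\label{EqPrefixes}
|P_i|\ge\frac tT\Bigl(\frac{n}{2t}\Bigr)^i\qquad\text{for all }1\le i\le v.
\end{equation}
If not, choose for each type an $i$ at which \eqref{EqPrefixes} fails, and list the underlying sets of the members of $P_i$. Every copy of $F$ contains a listed set, and the list contradicts Proposition \ref{PropDeletion}.

Fix a type satisfying \eqref{EqPrefixes}. Let $\alpha_in$ be the largest number of ways to extend one member of $P_{i-1}$ to a member of $P_i$, where $P_0$ consists of the empty sequence. Then
\begin{equation}\label{EqProducts}
\alpha_1\cdots\alpha_i\ge\frac{|P_i|}{n^i}\ge\frac{t^{1-i}}{2^vT}\qquad\text{for all }1\le i\le v.
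\end{equation}
Let $\beta_k$ be the product of the $\theta_{ik}$ over the neighbors $i<k$ of $k$. Every choice for $y_k$ lies in $B_{k-1,k}$, so $\alpha_k\le2^v\beta_k$.

Now let $ik$ be an edge with $i<k$. Take a member of $P_{i-1}$ with $\alpha_in$ extensions, and let $A$ be the set of vertices $y_i$ that extend it. Then $(A,B_{i-1,k})$ is a $\theta_{ik}$-pair, and $\mu(B_{i-1,k})\ge\beta_k$. Therefore
$$\alpha_i\alpha_k\theta_{ik}^m\le2^v\alpha_i\beta_k\theta_{ik}^m\le2^v\kappa.$$
Multiply these inequalities over all edges and use $\prod\theta_{ik}=\prod_k\beta_k\ge2^{-v^2}\prod_k\alpha_k$. With $w_i=d_i+m$, this gives
$$\prod_{i=1}^v\alpha_i^{w_i}\le2^{v^2m}(2^v\kappa)^e.$$
On the other hand, the $w_i$ are nonincreasing. Setting $w_{v+1}=0$ and using \eqref{EqProducts}, we get
$$\prod_{i=1}^v\alpha_i^{w_i}=\prod_{i=1}^v(\alpha_1\cdots\alpha_i)^{w_i-w_{i+1}}\ge(2^vT)^{-w_1}\,t^{-(w_2+\dots+w_v)}.$$
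Here $w_1\le v+m$ and $w_2+\dots+w_v\le2e+m(v-1)=e(2+m/\gamma)$. Comparing the last two displays and taking $e$th roots gives the required bound on $\kappa$.
\end{proof}

\subsection{The upper bound}

In this subsection we abbreviate $\ux_F$ to $\ux$. Lemmas \ref{LemBook} and \ref{LemPair} combine into one recursion.

\begin{lemma}\label{LemRecursion}
For all integers $1\le j<r$ and all $\eta>0$,
$$\ux(r)\le2+(1+\eta)\frac j\gamma+\max\Bigl\{\Bigl(1+\frac1\eta\Bigr)\ux(j),\ \ux(r-j)\Bigr\}.$$
\end{lemma}
\begin{proof}
Put $m=(1+\eta)j$, and let $\xi$ be any number larger than the maximum in the statement. Let $t$ be large, and let $G$ be an $(F,t)$ graph on $n=\lceil t^{2+m/\gamma+\xi}\rceil$ vertices. We must show that $G$ contains $K_r$.

Take the $\theta$-pair $(A,B)$ given by Lemma \ref{LemPair}. Both $\theta|A|$ and $\theta^m|B|$ are at least $n\mu(A)\mu(B)\theta^m\ge t^{\xi-o(1)}$. By the choice of $\xi$, for large $t$ we have
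$$\theta|A|\ge2R_F(j,t)^{1+1/\eta}\qquad\text{and}\qquad(\theta/2)^m|B|\ge R_F(r-j,t).$$
By Proposition \ref{PropBasic} and Lemma \ref{LemBook}, some $K_j$ has at least $R_F(r-j,t)$ common neighbors. These contain a $K_{r-j}$, which completes a $K_r$.
\end{proof}

We use the recursion twice. First we halve $r$ to get the correct order.

\begin{lemma}\label{LemCrude}
For all $r\ge1$ we have $\ux(r)\le24r/\gamma+4\log_2(2r)$.
\end{lemma}
\begin{proof}
Let $X_k=\ux(2^k)$ and $S_k=\sum_{0\le i<k}\sqrt{2^i/\gamma}$. Apply Lemma \ref{LemRecursion} with $r=2^k$ and $j=2^{k-1}$, and take the infimum over $\eta$. This gives
$$X_k\le2+\Bigl(\sqrt{X_{k-1}}+\sqrt{2^{k-1}/\gamma}\Bigr)^2.$$
Since $X_0=0$ and $2+(\sqrt{2k-2}+S_k)^2\le(\sqrt{2k}+S_k)^2$, induction shows that $\sqrt{X_k}\le\sqrt{2k}+S_k$. Also $S_k^2\le6\cdot2^k/\gamma$. Hence $X_k\le4k+12\cdot2^k/\gamma$, and we take $k=\lceil\log_2r\rceil$.
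\end{proof}

Next we take short steps to get the correct constant. Given $\eps>0$, let $j=\lceil\gamma/\eps\rceil$ and $Y=(1+1/\eps)\ux(j)$. We claim that
\begin{equation}\label{EqFine}
\ux(r)\le(1+3\eps)\frac r\gamma+Y\qquad\text{for all }r\ge1.
\end{equation}
This is clear for $r\le j$. For $r>j$, apply Lemma \ref{LemRecursion} with $\eta=\eps$. Since $2\le2\eps j/\gamma$, it gives
$$\ux(r)\le(1+3\eps)\frac j\gamma+\max\{Y,\ \ux(r-j)\},$$
and \eqref{EqFine} follows by induction.

Finally, $j/\gamma\le1+1/\eps$, so Lemma \ref{LemCrude} shows that
$$\ux(\min\{r,j\})\le24(1+1/\eps)+4\log_2(2r).$$
If $r\le j$, this bounds $\ux(r)$ directly. If $r>j$, it bounds $Y$ in \eqref{EqFine}. In both cases $\ux(r)\le(1+3\eps)r/\gamma+C\log r$ for $r\ge2$, where $C$ depends only on $\eps$. Replacing $\eps$ by $\eps/3$ proves the upper bound in Theorem \ref{ThmMain}.

\subsection{Counting copies of $F$}

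In $\Gamma$ we will control the common neighborhoods of at most $K$ vertices at a time, at a cost that grows with $K$. Since $F$ may have vertices of much larger degree, we make the following definition. For $T\subseteq V(F)$, let $e(T)$ be the number of edges of $F$ inside $T$.

Let $K$ be an integer and let $1\le g\le K$. We call $(K,g)$ \emph{admissible} for $F$ if every nonempty $S\subseteq V(F)$ is contained in a set $T\subseteq V(F)$ with the following two properties:
\begin{enumerate}[(a)]
\item $e(T)\le g(|S|-1)$.
\item The vertices outside $T$ can be listed so that each has at most $K$ neighbors in total among $T$ and the vertices listed before it.
\end{enumerate}

\begin{lemma}\label{LemAdmissible}
\begin{enumerate}[(i)]
\item If $F$ has maximum degree $\Delta$, then $(\Delta,\gamma)$ is admissible.
\item If $K\ge4\gamma$ is an integer and $1/g=1/\gamma-2/K$, then $(K,g)$ is admissible.
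\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $\gamma\le\Delta$, and take $T=S$.

For (ii), note that $\gamma\le g\le2\gamma\le K$. Choose $T\supseteq S$ to maximize $e(T)-K|T|/2$. Comparing $T$ with $S$ gives $|T|-|S|\le2e(T)/K$. Hence
$$e(T)/\gamma\le|T|-1\le|S|-1+2e(T)/K,$$
which is (a). For any $T'\supsetneq T$, maximality gives $e(T')-e(T)\le K|T'\setminus T|/2$. So some vertex of $T'\setminus T$ has at most $K$ neighbors in $T'$. Starting from $T'=V(F)$, remove such vertices one at a time, and list them in reverse. This gives (b).
\end{proof}

For the rest of this subsection and the next, fix $F$, an admissible pair $(K,g)$, and $d\ge2$. Let $F$ have $v$ vertices and $e$ edges. Implied constants may depend on all of these, and $q$ is large. Put
$$L=\log q,\qquad M=q^{d+2K}L^7.$$
Sets of size $M$ can be far too small for a spectral estimate on the whole of $\Gamma$ to be useful. However, each of them has a large subset in which the edges are evenly distributed.

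\begin{lemma}\label{LemRegularize}
Let $U\subseteq V(\Gamma)$ with $|U|\ge M$. Then $U$ has disjoint subsets $U_1,\dots,U_v$ of equal size $u=\Omega(|U|/L^2)$ with the following property. If $i\ne k$ and $Y\subseteq U_k$ is nonempty, then all but $O(L^4q^{d+1}u/|Y|)$ vertices of $U_i$ have between $p|Y|/2$ and $2p|Y|$ neighbors in $Y$.
\end{lemma}
\begin{proof}
Let $\deg a$ and $\deg b$ count the members of $U$ with a given hyperplane $a$ or a given point $b$. By the pigeonhole principle there are powers of two $D_1,D_2$ such that
$$U'=\{(a,b)\in U: D_1\le\deg a<2D_1,\ D_2\le\deg b<2D_2\}$$
has size $\Omega(|U|/L^2)$. At most $|U|/D_1$ hyperplanes and at most $|U|/D_2$ points occur in $U'$. So $|U'|\le|U|^2/(D_1D_2)$, and hence $D_1D_2=O(L^2|U|)$.

Let $U_1<\dots<U_v$ be consecutive blocks of $U'$ of size $u=\lfloor|U'|/v\rfloor$. Take $X\subseteq U_i$ and $Y\subseteq U_k$ with $i<k$. The number of edges between them is $e(X,Y)=\mathbf f^T\mathbf N\mathbf g$, where $\mathbf f$ counts how often each hyperplane occurs in $X$, and $\mathbf g$ counts how often each point occurs in $Y$. We have $\|\mathbf f\|_2^2\le2D_1|X|$ and $\|\mathbf g\|_2^2\le2D_2|Y|$. So \eqref{EqMixing} gives
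$$\bigl|e(X,Y)-p|X||Y|\bigr|\le\lambda\sqrt{|X||Y|},\qquad\text{where}\quad\lambda^2=4q^{d-1}D_1D_2=O(L^4q^{d-1}u).$$
This estimate is symmetric in $X$ and $Y$, so it holds for all $i\ne k$. Apply it to the set $X$ of vertices with too few neighbors in $Y$, and then to the set with too many. In each case we get $|X|\le4\lambda^2/(p^2|Y|)$.
\end{proof}

\begin{lemma}\label{LemSupersaturation}
Let $U_1,\dots,U_v$ be as in Lemma \ref{LemRegularize}. There is a $v$-uniform hypergraph $\mathcal H$ on $U_1\cup\dots\cup U_v$, each edge of which spans a copy of $F$ in $\Gamma$, such that
$$e(\mathcal H)=\Omega(p^eu^v)\qquad\text{and}\qquad\Delta_\ell(\mathcal H)=O\bigl(p^eu^{v-\ell}q^{g(\ell-1)}\bigr)\quad\text{for }1\le\ell\le v.$$
\end{lemma}
\begin{proof}
When $|S|=1$, the set $T$ in the definition of admissibility spans no edges. Listing it first, we can label $V(F)$ as $1,\dots,v$ so that each vertex has at most $K$ earlier neighbors.

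Suppose some vertices $y_i\in U_i$ have been chosen. For $k\in V(F)$ and a set $Z$ of chosen neighbors of $k$ in $F$, let $N_k(Z)$ be the set of vertices of $U_k$ adjacent to $y_i$ for all $i\in Z$. Call the choice \emph{regular} if
\begin{equation}\label{EqRegular}
(p/2)^{|Z|}u\le|N_k(Z)|\le(2p)^{|Z|}u
\end{equation}
for all such $k$ and $Z$ with $|Z|\le K$. We require this whether or not $y_k$ has been chosen. Let the edges of $\mathcal H$ be the regular choices $\{y_1,\dots,y_v\}$ for which $i\mapsto y_i$ is a copy of $F$.

To count the edges, choose $y_1,\dots,y_v$ in order, keeping the choice regular. Let $Z_i$ be the set of earlier neighbors of $i$. The vertex $y_i$ must lie in $N_i(Z_i)$, which has size at least
$$(p/2)^{|Z_i|}u\ge(p/2)^Ku=\Omega(L^5q^{d+K}).$$
Regularity is preserved if $y_i$ has between $p|Y|/2$ and $2p|Y|$ neighbors in each set $Y=N_k(Z)$ with $ik\in E(F)$, $Z\subseteq\{1,\dots,i-1\}$ and $|Z|<K$. There are $O(1)$ such sets, each of size at least $(p/2)^{K-1}u$. By Lemma \ref{LemRegularize}, they rule out only $O(L^4q^{d+K})$ vertices. So at least half of $N_i(Z_i)$ is available, and $e(\mathcal H)\ge2^{-v}(p/2)^eu^v$.

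To bound $\Delta_\ell(\mathcal H)$, note that $\ell$ vertices of an edge must lie in different parts. So fix $y_i$ for $i\in S$, where $|S|=\ell$, and let $T\supseteq S$ satisfy (a) and (b). There are at most $u^{|T|-\ell}$ choices for the vertices indexed by $T\setminus S$. Choose the remaining vertices in the order given by (b), using the upper bound in \eqref{EqRegular} at each step. Every edge of $F$ not inside $T$ is used exactly once. So the number of completions is at most
$$u^{v-\ell}(2p)^{e-e(T)}\le u^{v-\ell}(2p)^eq^{e(T)}\le u^{v-\ell}(2p)^eq^{g(\ell-1)}.\qedhere$$
\end{proof}

\subsection{The lower bound}

We can now cover the $F$-free sets of $\Gamma$ by a small number of small sets.

\begin{lemma}\label{LemCover}
There is a family of $\exp(O(q^gL^4))$ subsets of $V(\Gamma)$, each of size less than $M$, such that every $F$-free set lies in one of them.
\end{lemma}
\begin{proof}
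Let $|U|\ge M$, and let $\mathcal H$ be the hypergraph on $W=U_1\cup\dots\cup U_v$ from Lemma \ref{LemSupersaturation}. It satisfies the hypotheses of Theorem \ref{ThmContainers} with $\tau=q^g/u$ and a constant $c$. Here $\tau=o(1)$, since $g\le K$.

If $I\subseteq U$ is $F$-free, then $I\cap W$ is independent in $\mathcal H$. So $I$ lies in a set $(U\setminus W)\cup S\cup\phi(S)$ with $|S|\le v^2q^g$. There are $\exp(O(q^gL))$ such sets. Each has size at most
$$|U|-\delta|W|/2=\bigl(1-\Omega(L^{-2})\bigr)|U|.$$
Start with $U=V(\Gamma)$, and repeat this step on every set that still has size at least $M$. Since $\log|V(\Gamma)|=O(L)$, the process ends after $O(L^3)$ rounds.
\end{proof}

\begin{lemma}\label{LemLower}
If $(K,g)$ is admissible for $F$ and $r\ge2$, then $\lx_F(r)\ge1+(r-2-2K)/g$.
\end{lemma}
\begin{proof}
By Proposition \ref{PropBasic}, we may assume that $d:=r-2$ exceeds $2K$. Given a large $t$, let $q$ be the largest power of 2 with $q^gL^5\le t$. Then $q=t^{1/g-o(1)}$.

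Keep each vertex of $\Gamma(d,q)$ independently with probability $\rho=t/(9M)<1$. A given set of size less than $M$ keeps $t$ or more vertices with probability at most $(M\rho)^t/t!\le3^{-t}$. By Lemma \ref{LemCover} and the choice of $q$, the kept vertices induce an $(F,t)$ graph with probability $1-o(1)$. With probability $1-o(1)$, their number is also at least
$$\rho q^{2d}/2=t\,q^{d-2K-o(1)}=t^{1+(r-2-2K)/g-o(1)}.$$
This graph contains no $K_r$ by Proposition \ref{PropCliqueFree}.
\end{proof}

We may assume that $\eps\le1/2$. Take $K=\lceil2\gamma/\eps\rceil$ in Lemma \ref{LemAdmissible}(ii), so that $(1-\eps)/\gamma\le1/g\le1/\gamma$. Then Lemma \ref{LemLower} gives
$$\lx_F(r)\ge(1-\eps)\frac r\gamma-\frac{2+2K}{\gamma}\ge(1-\eps)\frac r\gamma-\frac4\eps-4.$$
This is the lower bound in Theorem \ref{ThmMain}, whose proof is now complete.

\subsection{Cliques and bipartite graphs}

\begin{proof}[Proof of Theorem \ref{ThmCliques}]
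We have $\gamma(K_s)=s/2$, so $(s-1,s/2)$ is admissible by Lemma \ref{LemAdmissible}(i). Lemma \ref{LemLower} gives $\lx_{K_s}(r)\ge1+2(r-2s)/s=2r/s-3$.

The upper bound is essentially Sudakov's \cite{Sudakov}; we give a short proof to make the constant explicit. Let $\theta=t^{-2/s}/4$. Suppose $G$ is a $K_r$-free $(K_s,t)$ graph on $n\ge2t\theta^{-(r-1)}$ vertices. Choose a largest clique $Q$, possibly empty, whose common neighborhood $W$ has size at least $\theta^{|Q|}n$. Then $|W|\ge2t$, and every $K_j$ in $W$ has at most $\theta^j|W|$ common neighbors in $W$. So $W$ contains at most $\theta^{\binom s2}|W|^s$ copies of $K_s$. Since $(2t)^s\theta^{\binom s2}\le t$, this contradicts Proposition \ref{PropDeletion}. Hence $\ux_{K_s}(r)\le1+2(r-1)/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBipartite}]
The upper bound is Lemma \ref{LemCrude}. For the lower bound we use the following result of \cite{GJS}. There is an absolute constant $C_0$ such that $f_{F',K_r}(n)=O(n^{C_0/\log r})$ whenever $r\ge4$ and $F'$ is bipartite with sufficiently large minimum degree. Our graph $F$ is a subgraph of such an $F'$, so $\lx_F(r)\ge\lx_{F'}(r)\ge(\log r)/C_0$. Theorem \ref{ThmMain} with $\eps=1/2$ gives $\lx_F(r)\ge r/(2\gamma)-O(1)$, with an absolute implied constant. Together these prove the lower bound.
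\end{proof}

\section{Concluding Remarks}

Our results are asymptotic in $r$. They do not give the exact exponent for any new fixed pair $(F,r)$, and we have not shown that $\lx_F(r)=\ux_F(r)$. For cliques, the remaining gap is at most 4. We ask whether
$$\lx_{K_s}(r)=\ux_{K_s}(r)=\frac{2r}{s}-1\qquad\text{for all }r\ge2s-1.$$
This is true for $s=2$ by \cite{Bradac}. For $(s,r)=(3,5)$, the value $7/3$ is the one attained by the construction of Janzer and Sudakov \cite{JanzerSudakov}.

It would also be interesting to know whether $\ux_F(r)=r/\gamma(F)+O_F(1)$ for every fixed $F$. Lemmas \ref{LemAdmissible}(i) and \ref{LemLower} give the lower bound in this form. Our upper bound loses a constant at each use of Lemma \ref{LemRecursion}, and we do not know how to avoid this even for $F=C_4$.

\section*{AI Declaration}
The proofs and text of this paper were produced by an AI model. No step relies on a computer calculation.

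\end{document}
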